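\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\def\nin{\noindent}
\def\bs{\bigskip}
\def\ms{\medskip}
\def\C{{\mathbf C}}
\def\PP{{\mathbf P}}
\def\Q{{\mathbf Q}}
\def\R{{\mathbf R}}
\def\Z{{\mathbf Z}}
\def\Ac{{\mathcal A}}
\def\Nc{{\mathcal N}}
\def\Sc{{\mathcal S}}
\def\al{\alpha}
\def\la{\lambda}
\def\Gr{{\rm Gr}}
\def\Sp{{\rm Sp}}
\def\lan{\langle}
\def\ran{\rangle}

\begin{document}
\title{Linear Relations and Congruences for Spectra of Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine the group generated by the spectra of isolated
hypersurface singularities in any given number of variables.
There are no linear relations besides the classical ones, but there
are infinitely many further congruences.
They are described by the Stickelberger ideals, and their moduli
involve class numbers.
We deduce a complete list of the linear relations and congruences
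among the Hodge numbers of smooth projective varieties with an
automorphism of finite order, extending a theorem of Kotschick and
Schreieder.
\end{abstract}
\maketitle

\centerline{\bf Introduction}

\bs\nin
For a holomorphic germ $f:(\C^n,0)\to(\C,0)$ with an isolated critical
point, the reduced cohomology $H$ of the Milnor fiber carries a mixed
Hodge structure, on which the semisimple part of the monodromy acts
[St1]. The spectrum of $f$ is the fractional polynomial
$$\Sp(f)=\sum_{\al\in\Q}n_\al t^\al\quad\hbox{with}\quad
n_\al=\dim\Gr_F^{\lfloor\al\rfloor}H_{\exp(2\pi i\al)},$$
where the lower index denotes an eigenspace, see [St2], [vS].
We have $\Sp(z^k)=\sum_{0<j<k}t^{j/k}$, and the Thom--Sebastiani
formula $\Sp(f(z)+g(w))=\Sp(f)\,\Sp(g)$ holds, see [Va], [SS].

Set $T=\Q/\Z$. To a finite sum $P=\sum n_\al t^\al$ with
$n_\al\in\Z$ we attach two functions of $x\in T$:
$$M_0(P)(x)=\sum_{\al\in x}n_\al,\qquad
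M_1(P)(x)=\sum_{\al\in x}n_\al\,\al.$$
Every spectrum in $n$ variables has the following classical
properties, the second of which expresses that the monodromy is
defined over $\Q$:

\ms\nin
(A) $n_\al=0$ unless $0<\al<n$, and $n_\al=n_{n-\al}$.

\nin
(B) $M_0(P)(x)$ depends only on the order of $x$.

\ms
It is an open problem to describe the fractional polynomials which
occur as spectra. Its linear part asks for all the linear relations
and congruences satisfied by the multiplicities $n_\al$.
In other words, it asks for the additive group $G_n$ generated by the
spectra of isolated singularities in $n$ variables.
For the Hodge numbers of smooth projective varieties, the
corresponding problem was solved by Kotschick and Schreieder [KS]:
everything follows from Hodge symmetry and Serre duality
(see also [PS]).

In this paper we solve the linear problem for spectra, and the
classical conditions turn out to be insufficient.
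Let $\{x\}\in[0,1)$ denote the fractional part, and let $\nu_N$ be
the characteristic function of $T_N:=\frac1N\Z/\Z\subset T$. Put
$$\theta_{N,c}(x)=\nu_N(x)\,\{cx\}\quad(N\ge1,\ c\in\Z).$$
Let $\Sc$ be the additive group of functions on $T$ generated by all
the $\nu_N$ and $\theta_{N,c}$. The $\theta_{N,c}$ are the
Stickelberger elements of the theory of cyclotomic fields, viewed as
functions.

\ms\nin
{\bf Theorem~1.} {\it For any $n\ge1$, a fractional polynomial $P$
with integer coefficients belongs to $G_n$ if and only if it satisfies
{\rm (A)}, {\rm (B)} and}
$$M_1(P)\in\Sc.\leqno{\rm (C)}$$

\ms
Let $A_n$ be the group defined by (A) and (B) alone.
The strength of (C) is measured as follows.

\ms\nin
{\bf Corollary~1.} {\it For $n\ge2$, the quotient $A_n/G_n$ is a
torsion group which does not depend on $n$. For each odd prime $p$ it
has a subgroup whose order is the relative class number $h_p^-$ of
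$\Q(e^{2\pi i/p})$. In particular it is infinite, although every
$\Q$-linear relation satisfied by all spectra follows from {\rm (A)}
and {\rm (B)}.}

\ms
The simplest of the new congruences involves the Legendre symbol.

\ms\nin
{\bf Corollary~2.} {\it Let $p>3$ be a prime with $p\equiv3$ mod $4$.
For any isolated hypersurface singularity, the number
$$\sum_{j\in\Z}\Bigl(\frac jp\Bigr)\,\frac jp\;n_{j/p}$$
is an integer divisible by the class number of $\Q(\sqrt{-p})$.}

\ms
For $f=z^p$ this number is minus the class number, by Dirichlet's
formula. As another example, take $p=23$, where the class number is 3.
The polynomial
$$\Sp(z_1^{23}+z_2^{23})+t^{11/23}-t^{12/23}-t^{34/23}+t^{35/23}$$
has nonnegative coefficients and satisfies (A) and (B), but the above
sum equals $6+2$. So it is not an integral combination of spectra.

Theorem~1 has a global consequence. Let $X$ be a smooth complex
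projective variety of pure dimension $d$, not necessarily connected,
with an automorphism $\rho$ such that $\rho^N=1$.
For $x\in T_N$, let $h^{p,q}(x)$ be the multiplicity of the eigenvalue
$e^{2\pi ix}$ of $\rho$ on $H^{p,q}(X)$. We call this collection of
numbers the Hodge diamond of $(X,\rho)$.

\ms\nin
{\bf Theorem~2.} {\it Fix $N,d\ge1$. A collection of integers
$h^{p,q}(x)$, for $0\le p,q\le d$ and $x\in T_N$, is an integral
combination of such Hodge diamonds if and only if the following
conditions hold$\,:$

\ms\nin
{\rm (a)} $h^{p,q}(x)=h^{q,p}(-x)=h^{d-p,d-q}(-x)$.

\nin
{\rm (b)} For each $k$, the sum $\sum_{p+q=k}h^{p,q}(x)$ depends only
on the order of $x$.

\nin
{\rm (c)} The function $\sum_{p,q}(-1)^{p+q}p\,h^{p,q}$, extended by
zero to $T$, belongs to $\Sc$.}

\ms
For $N=1$ condition (c) is empty, and this is the result of [KS],
which we use in the proof. The closest earlier work for $N>1$ concerns
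automorphisms of odd prime order. Ewing [Ew] studied which numbers
occur as their equivariant signatures, and found the index $h_p^-$ in
the case of Riemann surfaces. See also Sjerve and Yang [SY] for the
traces on holomorphic 1-forms. So the case where $d=1$ and $N$ is an
odd prime is essentially known.

The necessity of (C) and (c) is a Riemann--Roch computation, of the
kind used by Maillot and R\"ossler [MR] and by Fres\'an [Fr] for the
Gross--Deligne conjecture. The main point is to show that there are no
other congruences, and the decisive case is $n=3$.
Here we must separate the spectral numbers $\al\le\frac12$ from one
another, although a singularity usually has spectral numbers with many
different denominators. We first isolate a single denominator by a
Euclidean algorithm on Newton polyhedra. This rests on the subdivision
of an orthant which underlies the reciprocity laws for Dedekind sums,
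see [BHM]. We then show that an extra congruence would produce a
modular function for a congruence subgroup whose Fourier coefficients
have unbounded denominators. The use of bounded denominators to control
roots of modular units is due to Kubert and Lang [KL], see also [ES].
L\"ageler [La] has recently applied it to the values of Dedekind sums.

We stress that only the linear problem is solved here. Actual spectra
are also subject to inequalities, which we do not determine.

\ms
In Section 1 we prove that the conditions are necessary.
In Section 2 we construct elements of $G_2$ and $G_3$ from lattice
points in cones. Section 3 contains the argument with modular units.
In Section 4 we prove the theorems and the corollaries.

\bs\bs
\centerline{\bf 1. Stickelberger elements and the Hodge filtration}

\bs\nin
{\bf 1.1.~Functions on $T$.}
All functions on $T$ are assumed to have finite support.
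Let $\Nc\subset\Sc$ be the subgroup generated by the $\nu_N$.
It consists of the integer-valued functions which depend only on the
order of $x$, so (B) means $M_0(P)\in\Nc$.
Let $\Sc_\Z\subset\Sc$ be the subgroup of integer-valued functions.
These groups are stable under $x\mapsto-x$. Set
$$g_P(x):=M_1(P)(x)-\{x\}M_0(P)(x)=
\sum_{\al\in x}n_\al\lfloor\al\rfloor.$$
Since $\{x\}\nu_N(x)=\theta_{N,1}(x)$, we have
$$\hbox{(B) and (C)}\iff M_0(P)\in\Nc\ \hbox{ and }\ g_P\in\Sc_\Z.
\leqno(1.1.1)$$
For $\beta\in\Q$ we also have
$$\aligned M_0(t^\beta P)(x+\beta)&=M_0(P)(x),\\
M_1(t^\beta P)(x+\beta)&=M_1(P)(x)+\beta M_0(P)(x).\endaligned
\leqno(1.1.2)$$
In particular $M_0$ and $M_1$ vanish on the multiples of $(1-t)^2$.

\ms\nin
{\bf Lemma~1.2.} {\it The group $\Sc_\Z$ is generated by the $\nu_N$
and the functions}
$$\la_{N,c}(x):=c\,\theta_{N,1}(x)-\theta_{N,c}(x)=
\nu_N(x)\lfloor c\{x\}\rfloor\quad(1\le c\le N).$$

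\ms\nin
{\it Proof.} Modulo these functions we have
$\theta_{N,c}\equiv c\,\theta_{N,1}$ and $N\theta_{N,1}\equiv0$.
So any element of $\Sc$ is congruent to a finite sum
$\sum a_N\theta_{N,1}$ with $0\le a_N<N$.
If $N$ is the largest index with $a_N\ne0$, the value of this sum at
$1/N$ is $a_N/N\notin\Z$. Hence all the $a_N$ vanish if we start from
an element of $\Sc_\Z$.

\ms\nin
{\bf 1.3.~Varieties with an automorphism.}
By an {\it $N$-variety} we mean a complex quasi-projective variety
$Y$, possibly reducible, with an automorphism $\rho$ such that
$\rho^N=1$. For $x\in T$, put
$$\chi_Y(x;t)=\sum_{k,p}(-1)^k\dim\Gr_F^pH_c^k(Y,\C)_x\,t^p,$$
where the index $x$ denotes the eigenspace of $\rho$ for
$e^{2\pi ix}$. This is additive for partitions into locally closed
$\rho$-stable subvarieties. We extend it linearly to formal integral
combinations of $N$-varieties.

\ms\nin
{\bf Proposition~1.4.} {\it As functions of $x$, we have
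$\chi_Y(x;1)\in\Nc$ and $\partial_t\chi_Y(x;1)\in\Sc_\Z$.
If $Y$ is smooth and projective and $\Z/N$ acts freely, then
$\chi_Y(x;t)$ is the same for all $x\in T_N$.}

\ms\nin
{\it Proof.} After stratifying $Y$ and replacing $N$ by a divisor, we
may assume that $Y$ is smooth, that $\Z/N$ acts freely, and that the
quotient $U$ is connected, of dimension $r$ say.
For $x\in T_N$ we have $H^k(Y,\C)_x=H^k(U,L_x)$, where the $L_x$ are
unitary local systems of rank one with $L_{x+x'}=L_x\otimes L_{x'}$.
Take a smooth projective compactification $\overline U$ such that
$D=\overline U\setminus U=\bigcup D_j$ is a divisor with simple normal
crossings. Let ${\mathcal L}_x$ be the Deligne extension of $L_x$ with
residues in $[0,1)$. Its residue along $D_j$ is $\{c_jx\}$ for an
integer $c_j$ independent of $x$, and in rational cohomology
$$c_1({\mathcal L}_x)=-\textstyle\sum_j\{c_jx\}[D_j].$$
By [Ti] we have $\Gr_F^pH^k(U,L_x)=
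H^{k-p}(\overline U,\Omega^p(\log D)\otimes{\mathcal L}_x)$.
Let $\xi_1,\dots,\xi_r$ be the Chern roots of the logarithmic tangent
bundle $\Theta$. The Riemann--Roch theorem gives
$$\aligned Q(x;t)&:=\sum_{k,p}(-1)^k\dim\Gr_F^pH^k(U,L_x)\,t^p\\
&\phantom{:}=\int_{\overline U}\,\prod_{i=1}^r(1-te^{-\xi_i})\,
e^{c_1({\mathcal L}_x)}\,{\rm td}(\overline U).\endaligned$$
At $t=1$ the product over $i$ begins in degree $r$, and its derivative
begins in degree $r-1$ with the term $-c_{r-1}(\Theta)$.
Therefore we have for $x\in T_N$
$$\aligned Q(x;1)&=Q(0;1),\\
\partial_tQ(x;1)&=\partial_tQ(0;1)+
\textstyle\sum_j\bigl(c_{r-1}(\Theta)\cdot D_j\bigr)\{c_jx\}.
\endaligned$$
All the coefficients are integers, and
$\chi_Y(x;t)=t^rQ(-x;t^{-1})$ by Poincar\'e duality.
This gives the first assertion. For the second, take $D=\emptyset$.

\ms\nin
{\bf 1.5.~Necessity of the conditions.}
Let $f$ be an isolated singularity in $n$ variables. By finite
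determinacy we may take it to be a polynomial.
Denef and Loeser ([DL], 3.1.3 and 3.5) have shown that there is an
integral combination $Y$ of $N$-varieties of dimension $\le n-1$, for
some $N$, such that
$$\Sp(f)=\sum_{x\in T}t^{\{x\}}\chi_Y(x;t).\leqno(1.5.1)$$
Up to the sign $(-1)^{n-1}$, it is the motivic Milnor fiber minus a
point. For $P=\Sp(f)$ we get $M_0(P)(x)=\chi_Y(x;1)$ and
$g_P(x)=\partial_t\chi_Y(x;1)$. By Proposition~(1.4) and (1.1.1),
every element of $G_n$ satisfies (B) and (C).
Proposition~(1.4) also gives the necessity of (c) in Theorem~2, while
that of (A), (a) and (b) is classical.

\bs\bs
\centerline{\bf 2. Lattice points in cones}

\bs\nin
{\bf 2.1.~Newton polyhedra.}
We write $P_{<1}$ for the sum of the terms of $P$ with exponent $<1$,
and similarly $P_{\le\beta}$. Set $L_n=\{P_{<1}\mid P\in G_n\}$.
The Thom--Sebastiani formula implies
$$\bigl(Q\cdot\Sp(z^k)\bigr)_{<1}\in L_{n+1}\quad\hbox{for}\ Q\in L_n.
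\leqno(2.1.1)$$

Let $E\subset\Z_{\ge0}^n\setminus\{0\}$ be a finite set which meets
every coordinate axis. Its Newton function on $\R^n_{\ge0}$ is
$$\ell_E(v)=\max\bigl\{\textstyle\sum_{a\in E}s_a\bigm|s_a\ge0,\
\sum_{a\in E}s_aa=v\bigr\}.$$
A general polynomial $f$ with support $E$ is convenient and
nondegenerate. Its spectral numbers less than 1 are the values
$\ell_E(v)<1$ for $v\in\Z^n_{>0}$, counted with multiplicity,
see [Sa], [VK]. (There are no such values if $f$ is smooth.) Thus
$$J(E):=\sum_{v\in\Z^n_{>0},\ \ell_E(v)<1}t^{\ell_E(v)}\in L_n.
\leqno(2.1.2)$$

\ms\nin
{\bf 2.2.~Simplicial cones.}
For linearly independent $v_1,\dots,v_r\in\Z^n$, define
$$\lan v_1,\dots,v_r\ran=\sum t^{s_1+\cdots+s_r},$$
where the sum is over the $s_i>0$ with $\sum s_i<1$ and
$\sum s_iv_i\in\Z^n$. This is invariant under $GL_n(\Z)$.
Let $e_1,\dots,e_n$ be the standard basis, and let $v\in\Z^n_{>0}$
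have coordinate sum at most $N$. For $E=\{v,Ne_1,\dots,Ne_n\}$, the
maximum defining $\ell_E$ is attained by taking $s_v$ as large as
possible. So $\ell_E$ is linear on each cone of the star subdivision
of the orthant at $v$, and
$$J(E)=\sum_{I\subsetneq\{1,\dots,n\}}\lan v,Ne_i\ (i\in I)\ran.
\leqno(2.2.1)$$

For a function $g$ on $T$, write $[g]=\sum_{x\ne0}g(x)t^{\{x\}}$.
If $v$ is $k$ times a primitive vector, then $\lan v\ran=[\nu_k]$.
Given two independent vectors $v,w$, we can choose a basis of the
lattice $\Z^n\cap(\Q v+\Q w)$ in which $v=(c,N)$ and $w=(c',N)$ with
$c<c'$ and $N>0$. For $\al\in\frac1N\Z\cap(0,1)$, the coefficient of
$t^\al$ in $\lan v,w\ran$ is the number of integers in the interval
$(c\al,c'\al)$, and there are no other terms. Hence
$$\lan v,w\ran=\bigl[(c'-c)\theta_{N,1}+\theta_{N,-c'}+\theta_{N,c}
-\nu_N\bigr]\in[\Sc_\Z].\leqno(2.2.2)$$

\ms\nin
{\bf Proposition~2.3.} {\it Every element of $[\Sc_\Z]$ is an integral
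combination of the $J(E)$ with $E\subset\Z^2$. In particular
$[\Sc_\Z]\subset L_2$.}

\ms\nin
{\it Proof.} We compute modulo the group generated by these $J(E)$.
Put $s_N(a,b)=\lan Ne_1,(a,b)\ran$ for $b>0$. A shear fixing $e_1$
shows that it depends on $a$ only modulo $b$. Moreover
$s_N(0,b)=J(\{Ne_1,be_2\})\equiv0$. By (2.2.1),
$$s_N(a,b)+s_N(b,a)+[\nu_{\gcd(a,b)}]\equiv0\quad
\hbox{if}\ a,b>0,\ a+b\le N.$$
Taking $a=b=k$ and $N=2k$, we get $[\nu_k]\equiv0$ for all $k$.
The Euclidean algorithm then gives $s_N(a,b)\equiv0$ whenever
$a\ge0$, $b>0$ and $a+b\le N$. For $1\le c\le N$, (2.2.2) shows
$$s_N(N-c,c)=[\la_{N,c}]-[\nu_{\gcd(N,c)}].$$
So $[\la_{N,c}]\equiv0$, and we conclude by Lemma~(1.2).

\ms\nin
{\bf Proposition~2.4.} {\it We have $[\Sc_\Z]\subset L_3$. Moreover,
if $a,b\ge0$, $c>0$ and $a+b+c\le N$, then}
$$s_N(a,b;c):=\lan Ne_1,Ne_2,(a,b,c)\ran\in L_3.$$

\ms\nin
{\it Proof.} Let $E\subset\Z^2$ be as in (2.1), with $(k,0)\in E$.
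Take $K\ge2k$, and set
$$E'=\{(a,a,b)\mid(a,b)\in E\}\cup\{Ke_1,Ke_2\}\subset\Z^3.$$
By definition, $\ell_{E'}(v_1,v_2,v_3)$ is the maximum of
$\ell_E(s,v_3)+(v_1+v_2-2s)/K$ over $0\le s\le\min(v_1,v_2)$.
This expression is nondecreasing in $s$, because
$\ell_E(s+s',v_3)\ge\ell_E(s,v_3)+s'/k$. Hence
$$\ell_{E'}(v_1,v_2,v_3)=\ell_E(\min(v_1,v_2),v_3)+|v_1-v_2|/K,$$
and therefore $J(E')=J(E)+2\bigl(J(E)\,\Sp(z^K)\bigr)_{<1}$.
By (2.1.1) and (2.1.2) we get $J(E)\in L_3$.
The first assertion now follows from Proposition~(2.3).
By (2.2), it implies that $L_3$ contains all the $\lan v\ran$ and
$\lan v,w\ran$.

We prove the second assertion by induction on $c$.
Shears fixing $e_1,e_2$ reduce us to the case $0\le a,b<c$.
If $a=0$, the cone is a product, and
$$s_N(0,b;c)=\bigl(s_N(b,c)\,\Sp(z^N)\bigr)_{<1}.$$
This belongs to $L_3$ by (2.2.2), Proposition~(2.3) and (2.1.1).
The case $b=0$ is symmetric. If $a,b>0$, then (2.2.1) gives
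$$s_N(a,b;c)+s_N(b,c;a)+s_N(c,a;b)\in L_3,$$
and the last two terms are in $L_3$ by the inductive hypothesis.

\bs\bs
\centerline{\bf 3. Modular units}

\bs\nin
{\bf 3.1.~Weighted counts of rational points.}
Fix $N\ge6$ and rational numbers $\phi_j$ for $1\le j\le N/2$.
For a bounded set $B\subset\R^2$, put
$$\kappa(B)=\textstyle\sum_j\phi_j\,\#\bigl(B\cap\frac1j\Z^2\bigr).$$
A closed triangle with vertices in $\Z^2$ is called {\it unimodular}
if its area is $\frac12$. We consider two conditions:

\ms\nin
(i) $\kappa$ is integral on the points of $\frac1N\Z^2$ and on the
open segments joining them.

\nin
(ii) If $e,e'$ are vertices of a unimodular triangle which contains
$p\in\frac1N\Z^2$, then $\kappa$ is integral on the interior of the
triangle $p\,e\,e'$.

\ms\nin
Taking the third vertex for $p$ and triangulating, we see that they
imply the integrality of $\kappa$ on the interior of any triangle with
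vertices in $\Z^2$, and on $[0,1)^2$.

\ms\nin
{\bf Proposition~3.2.} {\it If {\rm (i)} and {\rm (ii)} hold, then all
the $\phi_j$ are integers.}

\ms\nin
{\it Proof.} The numbers $\sum\phi_j=\kappa(\{0\})$ and
$\sum j^2\phi_j=\kappa([0,1)^2)$ are integers. The vectors $(1,1)$,
$(1,4)$, $(1,9)$ generate $\Z^2$. So, after adding integers to
$\phi_1,\phi_2,\phi_3$, we may assume
$$\textstyle\sum_j\phi_j=\sum_jj^2\phi_j=0.\leqno(3.2.1)$$
Choose an integer $m>0$ such that all the $m\phi_j$ are even integers.
For $\tau$ in the upper half plane, let $\sigma(z,\tau)$ be the
Weierstrass sigma function of $\Z\tau+\Z$.
For a row vector $p=(p_1,p_2)\in\R^2$, define
$$\Psi(p,\tau)=\prod_j\bigl(\sigma(jz,\tau)/j\bigr)^{m\phi_j}
\quad\hbox{with}\ z=p_1\tau+p_2.$$
This is a meromorphic function of $z$, whose order at $p$ is
$m\kappa(\{p\})$. By (3.2.1) and the quasi-periodicity and homogeneity
of $\sigma$, we have for $e\in\Z^2$ and $\gamma\in SL_2(\Z)$
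$$\Psi(0,\tau)=1,\quad\Psi(p+e,\tau)=\Psi(p,\tau),\quad
\Psi(p,\gamma\tau)=\Psi(p\gamma,\tau).\leqno(3.2.2)$$
The set $Z$ of points $p$ with $\kappa(\{p\})\ne0$ is discrete.
It contains no point of $\Z^2$, and no point of exact order $N$ modulo
$\Z^2$.

We continue an $m$-th root of $\Psi$ along segments.
For $p,p'\in\frac1N\Z^2\setminus Z$, set
$$I(p,p')=\exp\Bigl(\frac1m\int_p^{p'}d\log\Psi(\,\cdot\,,\tau)\Bigr),$$
where the path follows the segment and makes small detours around the
points of $Z$, all on the same side. By (i) and the residue theorem,
the side does not matter. Each $I(p,p')$ is a holomorphic function of
$\tau$, and $I(p',p)=I(p,p')^{-1}$. The identity
$$I(p,p')\,I(p',p'')=I(p,p'')\leqno(3.2.3)$$
holds if the three points are collinear. It also holds if $\kappa$ is
integral on the interior of the triangle which they span, as we see by
making the detours inward. In particular it holds for points of
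$\Z^2$. By (3.2.2), the map $e\mapsto I(0,e)$ is then a homomorphism
from $\Z^2$ to the group of $m$-th roots of unity. So
$$I(0,e)=1\quad\hbox{for}\ e\in m\Z^2.\leqno(3.2.4)$$

Fix $p\in\frac1N\Z^2\setminus Z$, and put $u(e)=I(0,e)\,I(e,p)$ for
$e\in\Z^2$. By (ii) and (3.2.3), the function $u$ is constant on the
vertices of any unimodular triangle containing $p$. It is then
constant on the vertices of any lattice parallelogram of area 1
containing $p$. Indeed, each of the two diagonals cuts off a
unimodular triangle containing $p$, and these two triangles have a
common vertex and together contain all four vertices.

For a positively oriented basis $(b_1,b_2)$ of $\Z^2$, let $e\in\Z^2$
be the point such that $p\in e+[0,1)b_1+[0,1)b_2$. We claim that
$$u(e)\ \hbox{does not depend on the basis}.\leqno(3.2.5)$$
If $b_2$ is replaced by $b_1+b_2$, then $e$ is replaced by $e$ or by
$e-b_1$. In both cases $e$ is a vertex of the new parallelogram, so
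the value of $u$ is unchanged. The same is true if $b_1$ is replaced
by $b_1+b_2$. These two operations generate $SL_2(\Z)$, and the claim
follows.

Now let $p_0=(1/N,0)$ and $w=I(0,p_0)$. Let $\gamma$ belong to the
principal congruence subgroup $\Gamma(mN)$, so that
$p_0\gamma=p_0+e$ with $e\in m\Z^2$. We apply (3.2.5) to
$p=p_0\gamma$, comparing the rows of $\gamma$ with the standard basis.
Together with (3.2.2) and (3.2.4), this gives
$$w(\gamma\tau)=I(0,p_0\gamma)(\tau)=
\bigl(I(0,e)\,I(e,p_0+e)\bigr)(\tau)=w(\tau).$$
We have $w^m=\Psi(p_0,\tau)$. By (3.2.1) this is a constant times a
product of powers of Siegel functions, and so it is meromorphic at the
cusps ([KL], Ch.~2). Hence $w$ is a modular function for $\Gamma(mN)$
without poles in the upper half plane.

Put $y=e^{2\pi i\tau/N}$. The product expansion of $\sigma$ and
(3.2.1) give $w=Cy^rW(y)$ with $C\in\C^*$, $r\in\Q$ and
$$W(y)=\prod_j\prod_{k\ge0}
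\bigl((1-y^{kN+j})(1-y^{kN+N-j})\bigr)^{\phi_j}\in1+y\,\Q[[y]].$$
A cusp form for a congruence subgroup with rational Fourier
coefficients has bounded denominators, see [Sh], Th.~3.52.
We apply this to the product of $w/C$ with a high power of the
discriminant $\Delta$, and find that $W$ has bounded denominators.
For such series and for each prime $l$, the minimum of the $l$-adic
valuations of the coefficients is additive in products, by Gauss's
lemma. Since $W^m\in1+y\,\Z[[y]]$, it follows that
$W\in1+y\,\Z[[y]]$.

A series in $1+y\,\Q[[y]]$ has a unique expression
$\prod_{k\ge1}(1-y^k)^{c_k}$ with $c_k\in\Q$. If its coefficients are
integers, then so are the $c_k$, by induction on $k$.
For $W$ we have $c_j=\phi_j$ if $j<N/2$. If $N$ is even, the remaining
number $\phi_{N/2}$ is an integer by (3.2.1).
Proposition~(3.2) is now established.

\ms\nin
{\bf Corollary~3.3.} {\it For any rational number
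$\al\in(0,\frac12]$, there is $P\in G_3$ with $P_{\le1/2}=t^\al$.}

\ms\nin
{\it Proof.} Take $N\ge6$ with $N\al\in\Z$. Let
$\Lambda\subset\Z^{\lfloor N/2\rfloor}$ be the group of the vectors
$(n_{j/N})_{1\le j\le N/2}$ formed by the coefficients of the elements
of $L_3\cap\Z[t^{1/N}]$. It suffices to show
$\Lambda=\Z^{\lfloor N/2\rfloor}$. Equivalently, we must show that a
rational vector $(\phi_j)$ is integral if its scalar products with all
the elements of $\Lambda$ are integral.

For $p\in\frac1N\Z^2$, put $\hat p=N(p,1)\in\Z^3$.
If $p_1,\dots,p_r$ are affinely independent, then
$\lan\hat p_1,\dots,\hat p_r\ran$ belongs to $\Z[t^{1/N}]$. For
$0<j<N$, its coefficient of $t^{j/N}$ is the number of points of
$\frac1j\Z^2$ in the relatively open simplex spanned by the $p_i$.
So (i) follows from (2.2) and the first assertion of
Proposition~(2.4). In the situation of (ii), let $e''$ be the third
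vertex. Then $(e,1),(e',1),(e'',1)$ form a basis of $\Z^3$, in which
$\hat p=(a,b,c)$ with $a,b,c\ge0$ and $a+b+c=N$.
If $c=0$, the triangle $p\,e\,e'$ has empty interior. Otherwise
$\lan\hat e,\hat e',\hat p\ran=s_N(a,b;c)$ belongs to $L_3$ by
Proposition~(2.4). Thus (ii) also holds, and Proposition~(3.2)
applies.

\bs\bs
\centerline{\bf 4. Spectra and Hodge diamonds}

\bs\nin
{\bf 4.1.~Proof of Theorem~1.}
The conditions are necessary by (1.5). Conversely, assume that $P$
satisfies (A), (B) and (C). If $n=1$, then $P=[M_0(P)]$ is a
combination of the $[\nu_k]=\Sp(z^k)$.

Let $n=2$. By (A) we have $g_P(x)=n_{1+\{x\}}=n_{1-\{x\}}$. Hence
$P_{<1}$ belongs to $[\Sc_\Z]$, and so to $L_2$ by Proposition~(2.3).
After subtracting an element of $G_2$, we are left with a multiple of
$t=\Sp(z_1z_2)$. This proves the case $n=2$. The same argument shows
$$\{g_P\mid P\in G_2\}=\Sc_\Z.\leqno(4.1.1)$$

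We next observe that
$$\hbox{if $Q$ satisfies (B) and (C), then so does $t^{\pm1/2}Q$.}
\leqno(4.1.2)$$
Indeed, the polynomial $1+\Sp(z^k)$ has $M_0=\nu_k$ and $g=0$.
By (4.1.1) we can therefore write
$$Q=Q_2+\textstyle\sum_ka_k\bigl(1+\Sp(z^k)\bigr)+Q_0,$$
with $Q_2\in G_2$, $a_k\in\Z$ and $M_0(Q_0)=M_1(Q_0)=0$.
Since $t^{1/2}=\Sp(z^2)$, the product $t^{1/2}(Q-Q_0)$ lies in
$G_1+G_2+G_3$, and satisfies (B) and (C) by (1.5).
By (1.1.2), the functions $M_0$ and $M_1$ of $t^{1/2}Q_0$ vanish, and
multiplication by $t^{-1}$ preserves the two conditions.
So (4.1.2) holds.

Let $n\ge3$, and assume the theorem for $n-1$. We claim that
$$\hbox{for rational $\al\in(0,\frac n2-1]$, there is $Q\in G_n$ with }
Q_{\le n/2-1}=t^\al.\leqno(4.1.3)$$
For $n=3$ this is Corollary~(3.3). Suppose $n\ge4$, and set
$$R_\beta=\begin{cases}(1-t)^2(t^\beta+t^{n-3-\beta})&
\hbox{if}\ 0<\beta<\frac{n-3}2,\\
(1-t)^2\,t^\beta&\hbox{if}\ \beta=\frac{n-3}2.\end{cases}$$
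These belong to $G_{n-1}$ by the inductive hypothesis.
Let $N$ be even, and let $\al\in\frac1N\Z$ satisfy
$\frac2N\le\al\le\frac n2-1$. Consider
$$R_{\al-1/N}\,\Sp(z^N)\ \ \hbox{if}\ \al\le\tfrac12,\qquad
R_{\al-1/2}\,\Sp(z^2)\ \ \hbox{if}\ \al>\tfrac12.$$
This element of $G_n\cap\Z[t^{1/N}]$ has lowest term $t^\al$.
Descending induction on $\al$ gives (4.1.3) for all such $\al$, and
any given $\al$ is covered by a sufficiently divisible $N$.

By (4.1.3) we may assume $P_{\le n/2-1}=0$. Then $P'=t^{1-n/2}P$
satisfies (A) for two variables, and it satisfies (B) and (C) by
(4.1.2). So $P'\in G_2$, and $P=P'\,\Sp(z^2)^{n-2}\in G_n$ as required.

\ms\nin
{\bf 4.2.~Proof of Corollaries~1 and 2.}
The translate of $\nu_N$ by $\frac12$ is $\nu_N$ or $\nu_{2N}-\nu_N$.
So multiplication by $t^{\pm1/2}$ preserves (B), and multiplication by
$t^{n/2-1}$ induces a map $A_2/G_2\to A_n/G_n$. It is surjective by
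(4.1.3), and injective by (4.1.2) and Theorem~1.
The map $P\mapsto g_P$ identifies $A_2/G_2$ with $\Ac/\Sc_\Z$, where
$\Ac$ is the group of integer-valued functions $g$ with
$g(x)+g(-x)\in\Nc$.

To see that $\Ac/\Sc_\Z$ is torsion, it is enough to show that every
odd function lies in the complex span of $\Sc$. We use induction on
the largest order $N$ of a point in the support. Let $\psi$ be an odd
primitive Dirichlet character whose conductor $k$ divides $N$.
The function
$$\textstyle\sum_{c\bmod k}\overline\psi(c)\,\theta_{N,cN/k}$$
is odd, and its value at $j/N$ is $B_{1,\overline\psi}\,\psi(j)$ for
$j$ prime to $N$. The generalized Bernoulli number
$B_{1,\overline\psi}$ is nonzero, see [Wa], Ch.~4. So these functions
restrict to a basis of the odd functions on the points of order $N$,
which gives the inductive step.

Let $p$ be an odd prime. Multiplication by $\nu_p$ sends each
generator of $\Sc$ to one of $0,\nu_1,\nu_p,\theta_{p,c}$. These
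functions therefore generate the elements of $\Sc$ supported on $T_p$.
We discard the value at $0$, and identify the integer-valued functions
on $T_p\setminus\{0\}$ with the group ring $R=\Z[(\Z/p)^*]$ by
$g\mapsto\sum_jg(j/p)\,[j]^{-1}$. Since
$\nu_p-\nu_1=\theta_{p,1}+\theta_{p,-1}$, the group $\Sc_\Z$ gives the
Stickelberger ideal $S\subset R$. The group $\Ac$ gives
$R^-+\Z\la_{p,2}$, where $R^-$ is the odd part.
So $\Ac/\Sc_\Z$ contains $R^-/(S\cap R^-)$, which has order $h_p^-$ by
Iwasawa's theorem ([Wa], Th.~6.19). As $h_p^-$ is unbounded,
Corollary~1 follows.

For Corollary~2, apply the linear form
$g\mapsto\sum_{0<j<p}\bigl(\frac jp\bigr)g(j/p)$ to $M_1(\Sp(f))$.
It vanishes on the $\nu_N$, and on $\theta_{N,c}$ if $p\nmid N$.
If $p\mid N$, its value on $\theta_{N,c}$ is
$\bigl(\frac cp\bigr)\sum_{0<j<p}\bigl(\frac jp\bigr)\frac jp$,
and the last sum is minus the class number by Dirichlet's formula.

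\ms\nin
{\bf 4.3.~Rows below the middle.}
Fix $N$ and $d$ as in Theorem~2. A {\it row of weight $k$} is a family
of homogeneous polynomials $r_x\in\Z[u,v]$ of degree $k$, indexed by
$x\in T_N$, such that $r_{-x}(u,v)=r_x(v,u)$ and $r_x(1,1)$ depends
only on the order of $x$. A collection satisfying (a) and (b) has the
rows $\sum_{p+q=k}h^{p,q}(x)u^pv^q$. We show:

\ms\nin
(4.3.1) {\it For any row $r$ of weight $k<d$, there is an integral
combination of smooth projective $d$-folds with free $\Z/N$-action
whose row of weight $k$ is $r$, and whose rows of lower weight
vanish.}

\ms
Let $Z_1,\dots,Z_s$ be smooth projective $N$-varieties of pure
dimension. The group $K=(\Z/N)^s$ acts on $Z=\prod Z_i$. Let $K_0$ be
the kernel of the sum $K\to\Z/N$. Let $V$ be a large multiple of the
regular representation, so that $K$ acts freely on $\PP(V)$ outside a
closed subset of codimension $>d$. As in the Godeaux--Serre
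construction, take a general $d$-dimensional complete intersection of
very ample divisors in $(Z\times\PP(V))/K$, and let $X'$ be its
inverse image in $Z\times\PP(V)$. Then $X'$ is smooth, and $K$ acts
freely on it. So $X=X'/K_0$ is a smooth projective $d$-fold with a
free action of $\Z/N$. The Lefschetz theorem and the K\"unneth formula
give, on taking $K_0$-invariants,
$$H^*(X)_x=H^*(Z_1)_x\otimes\cdots\otimes H^*(Z_s)_x\otimes
H^*(\PP(V))\quad\hbox{in degrees}<d.\leqno(4.3.2)$$
We extend this construction multilinearly to integral combinations
$Z_i$. The rows form a graded ring under pointwise multiplication.
By (4.3.2), it suffices to show that this ring is generated by lowest
rows of such combinations.

Finite sets give all the rows of weight 0. The combination
$(\PP^1-pt)\times\Z/N$ gives the constant row $uv$.
For an abelian variety $A$ with a group automorphism, $A-pt$ gives the
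row of $H^1(A)$. In particular, an elliptic curve with $\rho=\pm1$
gives the row $u+v$ supported at $x=0$, or at $x=\frac12$ if $N$ is
even. As $u+v$ and $uv$ generate the symmetric polynomials, we obtain
all the rows supported at these points.

It remains to treat a row $r$ of weight $k\ge1$ supported on the
points of a given order $e>2$. Let $\Phi$ be a set containing one
point of each pair $\pm x$ of order $e$. An abelian variety with
complex multiplication by the $e$-th cyclotomic ring, of type $\Phi$,
gives the row $r_\Phi$ which is $u$ on $\Phi$, $v$ on $-\Phi$ and zero
elsewhere. After subtracting a multiple of $r_\Phi^k$, we may assume
that every $r_x$ is divisible by $u-v$. If $\Phi'$ is obtained from
$\Phi$ by replacing $x$ with $-x$, then
$(r_\Phi-r_{\Phi'})\,r_\Phi^a\,r_{\Phi'}^b$ is supported on $\pm x$,
and its value at $x$ is $(u-v)u^av^b$. So $r$ is a combination of
these rows, and (4.3.1) is proved.

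\ms\nin
{\bf 4.4.~Proof of Theorem~2.}
The conditions are necessary by (1.5). Let $h$ be a collection
satisfying them, and put
$\chi_h(x;t)=\sum_{p,q}(-1)^{p+q}h^{p,q}(x)t^p$.
The fractional polynomial $\sum_{x\ne0}t^{\{x\}}\chi_h(x;t)$ satisfies
(A), (B) and (C) with $n=d+1$, by (1.1.1). We apply Theorem~1 and
(1.5.1) to it. We obtain a multiple $N'$ of $N$ and a combination $Y$
of $N'$-varieties of dimension $\le d$ such that
$\chi_Y(x;t)=\chi_h(x;t)$ for $x\ne0$.
Passing to the quotients by $\rho^N$ does not change $\chi_Y(x;t)$ for
$x\in T_N$, so we may assume $N'=N$. Adding affine spaces of dimension
$\le d$ with trivial action, we get the equality for $x=0$ as well.
By equivariant compactification and resolution of singularities, and
by induction on the dimension, we can then write
$$\chi_h=\textstyle\sum_ia_i\,\chi_{Y_i}\quad(a_i\in\Z),$$
where $Y_i$ is a smooth projective $N$-variety of pure dimension
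$d_i\le d$. Apply to this equality the linear operator
$$\chi(x;t)\mapsto\frac{\chi(x;t)-t^{d+1}\chi(-x;t^{-1})}{1-t}.$$
It fixes $\chi_h$ by (a), and it multiplies $\chi_{Y_i}$ by
$1+t+\cdots+t^{d-d_i}$ by Serre duality. So we may replace $Y_i$ with
the $d$-fold $Y_i\times\PP^{d-d_i}$. Subtracting the corresponding
combination of Hodge diamonds, we reduce to the case $\chi_h=0$.

We now use (4.3.1) for $k=0,\dots,d-1$ to remove the rows of weight
$<d$. The rows of weight $>d$ then vanish by (a). Only free actions
are used in this step, so $\chi_h(x;t)$ remains independent of
$x\in T_N$ by Proposition~(1.4). Since only the middle row is left,
the numbers $h^{p,q}(x)$ themselves are independent of $x$.
By [KS], any collection of integers satisfying Hodge symmetry and
Serre duality is the Hodge diamond of an integral combination $X$ of
smooth projective $d$-folds. Hence $h$ is the Hodge diamond of
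$X\times\Z/N$ for such an $X$, and Theorem~2 follows.

\ms\nin
{\bf Remark~4.5.}
Theorem~1 also determines the relations and congruences having a
constant term. By A'Campo's theorem [AC], the linear form
$P\mapsto(-1)^n\sum n_\al e^{2\pi i\al}$ takes the value 1 on the
spectrum of every germ with an isolated critical point.
The combinations of such spectra whose coefficients add up to 1 are
therefore exactly the elements of $G_n$ on which this form equals 1.

\begin{thebibliography}{BHM}

\bibitem[AC]{AC} A'Campo, N., Le nombre de Lefschetz d'une monodromie,
Indag. Math. 35 (1973), 113--118.

\bibitem[BHM]{BHM} Beck, M., Haase, C. and Matthews, A.R.,
Dedekind--Carlitz polynomials as lattice-point enumerators in rational
polyhedra, Math. Ann. 341 (2008), 945--961.

\bibitem[DL]{DL} Denef, J. and Loeser, F., Geometry on arc spaces of
algebraic varieties, in European Congress of Mathematics, Vol.~I,
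Progr. Math. 201, Birkh\"auser, 2001, 327--348.

\bibitem[ES]{ES} Eholzer, W. and Skoruppa, N.-P.,
$SL(2,\Z)$-invariant spaces spanned by modular units,
arXiv:q-alg/9704004.

\bibitem[Ew]{Ew} Ewing, J., The image of the Atiyah--Bott map,
Math. Z. 165 (1979), 53--71.

\bibitem[Fr]{Fr} Fres\'an, J., Periods of Hodge structures and special
values of the gamma function, Invent. Math. 208 (2017), 247--282.

\bibitem[KS]{KS} Kotschick, D. and Schreieder, S., The Hodge ring of
K\"ahler manifolds, Compos. Math. 149 (2013), 637--657.

\bibitem[KL]{KL} Kubert, D.S. and Lang, S., Modular units, Springer,
1981.

\bibitem[La]{La} L\"ageler, A., The values of Dedekind sums: a proof
of Girstmair's conjecture, arXiv:2612.03767.

\bibitem[MR]{MR} Maillot, V. and R\"ossler, D., On the periods of
motives with complex multiplication and a conjecture of
Gross--Deligne, Ann. of Math. 160 (2004), 727--754.

\bibitem[PS]{PS} Paulsen, M. and Schreieder, S., The construction
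problem for Hodge numbers modulo an integer, Algebra Number Theory 13
(2019), 2427--2434.

\bibitem[Sa]{Sa} Saito, M., Exponents and Newton polyhedra of isolated
hypersurface singularities, Math. Ann. 281 (1988), 411--417.

\bibitem[SS]{SS} Scherk, J. and Steenbrink, J.H.M., On the mixed Hodge
structure on the cohomology of the Milnor fibre, Math. Ann. 271
(1985), 641--665.

\bibitem[Sh]{Sh} Shimura, G., Introduction to the arithmetic theory of
automorphic functions, Princeton Univ. Press, 1971.

\bibitem[SY]{SY} Sjerve, D. and Yang, Q.J., The Eichler trace of
$\Z_p$ actions on Riemann surfaces, Canad. J. Math. 50 (1998),
620--637.

\bibitem[St1]{St1} Steenbrink, J.H.M., Mixed Hodge structure on the
vanishing cohomology, in Real and complex singularities (Oslo, 1976),
Sijthoff and Noordhoff, 1977, 525--563.

\bibitem[St2]{St2} Steenbrink, J.H.M., The spectrum of hypersurface
singularities, Ast\'erisque 179--180 (1989), 163--184.

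\bibitem[Ti]{Ti} Timmerscheidt, K., Mixed Hodge theory for unitary
local systems, J. Reine Angew. Math. 379 (1987), 152--171.

\bibitem[vS]{vS} van Straten, D., The spectrum of hypersurface
singularities, arXiv:2003.00519.

\bibitem[Va]{Va} Varchenko, A.N., Asymptotic Hodge structure in the
vanishing cohomology, Math. USSR Izv. 18 (1982), 469--512.

\bibitem[VK]{VK} Varchenko, A.N. and Khovanskii, A.G., Asymptotics of
integrals over vanishing cycles and the Newton polyhedron, Soviet
Math. Dokl. 32 (1985), 122--127.

\bibitem[Wa]{Wa} Washington, L.C., Introduction to cyclotomic fields,
2nd ed., Springer, 1997.

\end{thebibliography}
\end{document}
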